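\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\ud}{\,\mathrm{d}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cY}{\mathcal{Y}}
\newtheorem{prop}{Proposition}

\begin{document}

\title{The Linear KdV Interface Problem by a Finite Laplace Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Deconinck, Sheils and Smith on the linear Korteweg-de Vries (KdV) equation with a jump in its coefficient. We obtain the number of interface conditions, the explicit rank criteria, and the contour integral formula for the solution. A Laplace transform over a finite time interval treats all signs of the coefficient at once. The unknown final state is removed using polynomial bounds alone. Uniqueness follows, and a brief supplement proves existence and the necessity of the criteria.
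\end{abstract}

\section{Introduction}
When two media meet at a point, the equations on either side are coupled through relations between their values there. For equations of odd order, even the number of these relations depends on the media. The basic example is the linear KdV equation
\[
q_t=\sigma(x)q_{xxx},
\]
where $\sigma(x)$ is constant on each side of $x=0$.

Deconinck, Sheils and Smith~\cite{DSS} solved this problem by the Fokas Method~\cite{Fokas}. Their main theorem consists of four propositions. The first three say that two, three or four interface conditions are needed, and give explicit criteria for a $6\times6$ linear system to be full rank. The fourth expresses the solution, whose existence is assumed, through that system. The method has since been carried to graphs with defects, with proofs of existence and uniqueness~\cite{Smith}, and to interfaces between equations of different orders~\cite{MPS}. Operator-theoretic results for star graphs are found in~\cite{MNS}.

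The proof in~\cite{DSS} uses Jordan's Lemma at three stages: to deform the contours, to change the time in the boundary transforms, and to remove the unknown $q(\cdot,T)$. The last stage rests on bounds for ratios of $6\times6$ determinants, taken separately for each pattern of signs. We need neither Jordan's Lemma nor these bounds. In our proof the unknown term is $e^{-sT}$ times an analytic function of polynomial growth in the Laplace variable $s$, and any such term is annihilated by a test function supported in $(0,T)$. The rank criteria come from one bilinear expression, with no $6\times6$ determinant to expand.

The tools are classical. Counting decaying exponentials after a Laplace transform is the approach to boundary conditions of Hersh~\cite{Hersh}; see~\cite{BSZ} for KdV on the half line. The finite transform with remainder $e^{-sT}q(\cdot,T)$ is familiar from Lyubich's uniqueness theorem~\cite{Lyubich}, and the pairing of polynomially bounded resolvents with test functions comes from distribution semigroups~\cite{Lions}. The time frequency also serves as the common spectral variable in~\cite{MPS}. No result of these works is assumed below.

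\section{Background}\label{sec:background}
Consider $q_t=\sigma^3q_{xxx}$ on a half line $I$ with endpoint $0$, where $\sigma\neq0$ is real. The function $e^{st+zx}$ is a solution when $\sigma^3z^3=s$. For $\Re s>0$ the roots are
\[
z=p/\sigma,\quad \alpha p/\sigma,\quad \alpha^2p/\sigma,
\qquad\text{where } p=s^{1/3},\quad |\arg p|<\pi/6,\quad \alpha=e^{2\pi i/3}.
\]
Call a root \emph{decaying} or \emph{growing} according to the behavior of $e^{zx}$ at the infinite end of $I$. The real part of $p$ is positive and those of $\alpha p$, $\alpha^2p$ are negative. Hence $p/\sigma$ is the only decaying root if $\sigma x<0$ on $I$, and the only growing root if $\sigma x>0$ on $I$. We extend the roots and their labels to $\Re s=0$ by continuity.

Put
\[
\ell(z)=(z^2,z,1),\qquad r(z)=(1,z,z^2)^\top .
\]
For distinct roots $z,z'$ we have
\begin{equation}\label{dual}
\ell(z')r(z)=\frac{z'^3-z^3}{z'-z}=0,\qquad \ell(z)r(z)=3z^2 .
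\end{equation}
In particular, the three rows $\ell(z)$ are linearly independent.

\section{Notation and Set-Up}
Let $I_1=(-\infty,0)$ and $I_2=(0,\infty)$, and let $\sigma_1,\sigma_2$ be real and nonzero. The problem is
\begin{equation}\label{problem}
q^{(j)}_t=\sigma_j^3q^{(j)}_{xxx}\ \text{ on } I_j\times(0,T],\qquad
q^{(j)}(\cdot,0)=q_0^{(j)},\qquad BQ(t)=f(t).
\end{equation}
Here $q_0^{(j)}$ lies in the space $S(I_j)$ of restrictions of Schwartz functions. The column $Q\in\CC^6$ of interface values has the blocks $Q^{(j)}=(q^{(j)},q^{(j)}_x,q^{(j)}_{xx})^\top|_{x=0}$, $j=1,2$, and other vectors in $\CC^6$ are split in the same way. The constant matrix $B=(\beta_{mn})=(B_1\ B_2)$ has $N$ independent rows and two blocks of three columns.

By a solution we mean a bounded pair satisfying~\eqref{problem} such that $q^{(j)}(\cdot,t)$ is continuous in $S(I_j)$ for $0<t\le T$, tends to $q_0^{(j)}$ in $L^1$ as $t\to0$, and has interface values integrable in $t$.

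Let $d_j$ be the number of decaying roots on $I_j$. Thus $d_j=1$ if $(-1)^j\sigma_j<0$, and $d_j=2$ otherwise. The problem \emph{decouples} if, for some $j$, the row space of $B$ contains $d_j$ independent conditions on $Q^{(j)}$ alone. Such problems are set aside in~\cite{DSS}. We exclude them only when putting $B$ in normal form.

\section{Application of the Laplace Transform}
Let $q$ be a solution, let $\omega_j=i\sigma_j^3k^3$, and define
\[
v^{(j)}(x,s)=\int_0^Te^{-st}q^{(j)}(x,t)\ud t,\qquad
X=\int_0^Te^{-st}Q(t)\ud t,\qquad
\tilde f=\int_0^Te^{-st}f(t)\ud t .
\]
For a function on $I_j$ write $\hat u(k)=\int_{I_j}e^{-ikx}u(x)\ud x$, where $(-1)^j\Im k\le0$. Integration by parts gives $\hat q^{(j)}_t+\omega_j\hat q^{(j)}=-(-1)^j\sigma_j^3\ell(ik)Q^{(j)}$. Multiplying by $e^{-st}$ and integrating over $(0,T)$, we find
\begin{equation}\label{master}
(s+\omega_j)\,\hat v^{(j)}(k,s)=\hat q_0^{(j)}(k)-e^{-sT}\hat q^{(j)}(k,T)-(-1)^j\sigma_j^3\,\ell(ik)X^{(j)} .
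\end{equation}
We use this identity twice, with $\Re s>0$.

First let $ik=z$ be a growing root on $I_j$. This value of $k$ is admissible and makes $s+\omega_j=0$, so
\begin{equation}\label{rows}
(-1)^j\sigma_j^3\,\ell(z)X^{(j)}=\hat q_0^{(j)}(-iz)-e^{-sT}\hat q^{(j)}(-iz,T).
\end{equation}
These $6-d_1-d_2$ equations, followed by $BX=\tilde f$, form a system
\begin{equation}\label{system}
\cA X=Y+e^{-sT}\cY .
\end{equation}
The matrix $\cA$ is polynomial in $p$. The vector $Y$ has the known entries $\hat q_0^{(j)}(-iz)$ and $\tilde f$, while $\cY$ has the entries $-\hat q^{(j)}(-iz,T)$ and zeros. Both vectors are bounded and continuous for $\Re s\ge0$ and analytic for $\Re s>0$. With $s=-ik^3$, Equations~\eqref{rows} are the global relations of~\cite{DSS}, and~\eqref{system} is the linear system of that paper, where $X=(g_0,g_1,g_2,h_0,h_1,h_2)^\top$. We say that $\cA$ is \emph{full rank} if it is square and $\det\cA\not\equiv0$.

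Next let $k$ be real and divide~\eqref{master} by $s+\omega_j$. By partial fractions, the last term becomes
\[
(-1)^j\frac{\ell(ik)X^{(j)}}{(ik)^3-s/\sigma_j^3}
=\sum_{\sigma_j^3z^3=s}\frac{\ell(z)X^{(j)}}{3z^2}\,\frac{(-1)^j}{ik-z}.
\]
The factor $(-1)^j/(ik-z)$ is the Fourier transform of $e^{zx}\mathbf 1_{I_j}$ if $z$ is decaying, and of $-e^{zx}\mathbf 1_{\RR\setminus I_j}$ if $z$ is growing. Therefore, for $x\in I_j$,
\begin{equation}\label{v}
v^{(j)}=G_j[q_0^{(j)}]-e^{-sT}G_j[q^{(j)}(\cdot,T)]+H_j[X],
\end{equation}
where
\[
G_j[u]=\frac1{2\pi}\int_{-\infty}^\infty\frac{e^{ikx}\hat u(k)}{s+\omega_j}\ud k,\qquad
H_j[X]=\sum_{z\text{ decaying on }I_j}\frac{\ell(z)X^{(j)}}{3z^2}\,e^{zx}.
\]
The integral $G_j[u]$ converges absolutely and is analytic in $\Re s>0$. For $\Re s\ge1$ it is $\mathcal O(|s|)$, because $|s+\omega_j|\ge1$ there, and hence $1+|\omega_j|\le(2+|s|)\,|s+\omega_j|$.

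\section{Results}
We begin with the number and type of the interface conditions. The reflection $x\to-x$ turns two negative coefficients into two positive ones, so three patterns of signs need to be listed.

\begin{prop}\label{prop:rank}
The matrix $\cA$ is square if and only if $N=d_1+d_2$. Suppose that this holds and that the problem does not decouple. Then row operations bring $B$ to the form below, from which we define numbers $c_{mn}$, $0\le m,n\le2$.
\begin{enumerate}
\item[(a)] If $\sigma_1>0>\sigma_2$, then $N=2$, no reduction is needed, and
\[
c_{mn}=\beta_{1,m+1}\beta_{2,n+4}-\beta_{2,m+1}\beta_{1,n+4}.
\]
\item[(b)] If $\sigma_1,\sigma_2>0$, then $N=3$, $B=(C\ \ \mathrm{Id}_3)$, and $c_{mn}=\beta_{3-n,m+1}$.
\item[(c)] If $\sigma_1<0<\sigma_2$, then $N=4$, $B=\begin{pmatrix}\mathrm{Id}_3&C\\0&b\end{pmatrix}$, and, with $\nu=3-m$,
\[
(c_{m0},c_{m1},c_{m2})=(\beta_{\nu5}\beta_{44}-\beta_{\nu4}\beta_{45},\ \ \beta_{\nu4}\beta_{46}-\beta_{\nu6}\beta_{44},\ \ \beta_{\nu6}\beta_{45}-\beta_{\nu5}\beta_{46}).
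\]
\end{enumerate}
In each case $\cA$ is full rank if and only if at least one of the following five numbers is nonzero:
\begin{equation}\label{five}
c_{00},\quad \sigma_1c_{01}+\sigma_2c_{10},\quad
\sigma_1^2c_{02}+\sigma_1\sigma_2c_{11}+\sigma_2^2c_{20},\quad
\sigma_1c_{12}+\sigma_2c_{21},\quad c_{22}.
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
The matrix $\cA$ has $6-d_1-d_2+N$ rows, which gives the count. In (b), a singular $B_2$ would yield a condition on $Q^{(1)}$ alone. In (c), a block $B_1$ of rank less than three would yield two conditions on $Q^{(2)}$ alone. Either would decouple the problem, so the normal forms follow.

Let $z_j=p/\sigma_j$ and consider $\cA\xi=0$. By~\eqref{dual}, the rows~\eqref{rows} say that $\xi^{(j)}$ is a multiple of $r(z_j)$ if $d_j=1$, and that $\ell(z_j)\xi^{(j)}=0$ if $d_j=2$. Combining this with $B\xi=0$, we see that a nonzero $\xi$ exists exactly when the following quantity $\Delta$ vanishes.
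\begin{enumerate}
\item[(a)] The vectors $B_jr(z_j)$ must be dependent, so $\Delta=\det\big(B_1r(z_1),\,B_2r(z_2)\big)$.
\item[(b)] Here $\xi^{(2)}=-C\xi^{(1)}$, so $\Delta=\ell(z_2)\,C\,r(z_1)$.
\item[(c)] Here $\xi^{(1)}=-C\xi^{(2)}$, and $\xi^{(2)}$ is annihilated by $\ell(z_1)C$, $\ell(z_2)$ and $b$. So $\Delta$ is their triple product $\ell(z_1)\,C\,(\ell(z_2)\times b)^\top$, where
\[
\ell(z)\times b=(z\beta_{46}-\beta_{45},\ \beta_{44}-z^2\beta_{46},\ z^2\beta_{45}-z\beta_{44}).
\]
\end{enumerate}
In each case $\Delta=\sum_{m,n}c_{mn}z_1^mz_2^n$. The coefficients of $1,p,\dots,p^4$ in this polynomial are nonzero multiples of the numbers~\eqref{five}.
\end{proof}

We turn to the solution formula, for arbitrary signs and arbitrary $B$. If $\cA$ is full rank, choose $R\ge1$ so that $\det\cA\ne0$ for $|p|\ge R$, and let
\[
D_j=\{k:\ |k|>R,\ \Re(ik^3)<0,\ (-1)^j\sigma_j\Im k>0\}.
\]
The boundary $\partial D_j$ is oriented with $D_j$ on its left.

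The integrals in the formula are oscillatory, and we specify their meaning. Fix $\rho\in C_c^\infty(-1,1)$ with $\int\rho=1$, and put $\mu(s)=\int e^{s\tau}\rho(\tau)\ud\tau$. Each time factor $e^{st}$, with $s=-\omega_j$ or $s=-ik^3$, is replaced by $e^{st}\mu(\varepsilon s)$, and then $\varepsilon\downarrow0$. The second remark below shows that this agrees with the improper integrals whenever they exist. Example~4 shows that some such convention is unavoidable.

\begin{prop}\label{prop:formula}
Assume $\cA$ is full rank, and let $\xi=\cA^{-1}Y$, with blocks $\xi^{(j)}=(\xi_0^{(j)},\xi_1^{(j)},\xi_2^{(j)})^\top$ evaluated at $s=-ik^3$. Every solution of~\eqref{problem} satisfies, at every $x\in I_j$ and $0<t<T$,
\begin{equation}\label{formula}
\begin{split}
q^{(j)}(x,t)={}&\frac1{2\pi}\int_{-\infty}^\infty e^{ikx-\omega_jt}\hat q_0^{(j)}(k)\ud k\\
&-\frac1{2\pi}\int_{\partial D_j}e^{ikx/\sigma_j-ik^3t}
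\big(\sigma_j^2\xi_2^{(j)}+ik\sigma_j\xi_1^{(j)}-k^2\xi_0^{(j)}\big)\ud k .
\end{split}
\end{equation}
In particular, there is at most one solution.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:formula}]
Fix $x\in I_j$ and $c>R^3$, and let $\Omega=\{s:\Re s\ge0,\ |s|\ge R^3\}$. By~\eqref{system} and~\eqref{v},
\begin{equation}\label{split}
v^{(j)}=G_j[q_0^{(j)}]+H_j[\xi]+e^{-sT}W,\qquad
W=H_j[\cA^{-1}\cY]-G_j[q^{(j)}(\cdot,T)].
\end{equation}
The matrix $\cA^{-1}$ is rational in $p$ with no poles on $\Omega$, and $|e^{zx}|\le1$ for decaying roots. Hence $H_j[\xi]$ on $\Omega$, and $W$ on $\Re s\ge c$, are continuous, analytic in the interior, and polynomially bounded.

Let $\varphi\in C_c^\infty(0,T)$ and $\Phi(s)=\int e^{s\tau}\varphi(\tau)\ud\tau$. Integration by parts gives
\begin{equation}\label{Phi}
|\Phi(s)|\le C_n|s|^{-n}e^{T\Re s}\qquad\text{for }\Re s\ge0\text{ and every }n.
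\end{equation}
We apply the functional
\[
\langle F\rangle=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}\Phi(s)F(s)\ud s
\]
to the four terms of~\eqref{split}. By~\eqref{Phi}, all the integrals that arise converge absolutely.

The function $\Phi e^{-sT}W$ is $\mathcal O(|s|^{-2})$ on $\Re s\ge c$. Closing the contour to the right gives $\langle e^{-sT}W\rangle=0$.

Fourier inversion says that $\langle e^{-s\tau}\rangle=\varphi(\tau)$. Since $(s+\omega_j)^{-1}=\int_0^\infty e^{-s\tau}e^{-\omega_j\tau}\ud\tau$, Fubini's Theorem gives
\[
\langle v^{(j)}\rangle=\int_0^Tq^{(j)}(x,\tau)\varphi(\tau)\ud\tau,\qquad
\langle G_j[q_0^{(j)}]\rangle=\frac1{2\pi}\int_{-\infty}^\infty e^{ikx}\Phi(-\omega_j)\hat q_0^{(j)}(k)\ud k .
\]

In $\langle H_j[\xi]\rangle$, move the line to $\partial\Omega$, as~\eqref{Phi} permits, and substitute $z=ik/\sigma_j$ in the term of each decaying root. Then $s=-ik^3$ and $\mathrm ds/(3z^2)=i\sigma_j^2\ud k$. A root is decaying exactly when $(-1)^j\sigma_j\Im k>0$, so these substitutions map the interior of $\Omega$ conformally onto the components of $D_j$, one for each root. Since $\Omega$ lies to the right of the path,
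\[
\langle H_j[\xi]\rangle=-\frac1{2\pi}\int_{\partial D_j}e^{ikx/\sigma_j}\,\Phi(-ik^3)\,\sigma_j^2\,\ell(ik/\sigma_j)\xi^{(j)}\ud k .
\]

Finally take $\varphi(\tau)=\varepsilon^{-1}\rho((\tau-t)/\varepsilon)$. Then $\Phi(s)=e^{st}\mu(\varepsilon s)$, and $\langle v^{(j)}\rangle\to q^{(j)}(x,t)$ as $\varepsilon\downarrow0$. This is~\eqref{formula}.
\end{proof}

This completes the proof of the theorem of~\cite{DSS}.

\medskip
\noindent{\bf Remark.} In cases (a), (b), (c), the numbers~\eqref{five} give, in order, the five criteria of Propositions~1, 2, 3 of~\cite{DSS}, and~\eqref{formula} is the formula of Proposition~4 there. Two slips in the arXiv text are corrected here. In the third criterion of its Proposition~1, $\beta_{14}\beta_{24}$ should read $\beta_{14}\beta_{23}$. Its integrals over $\Gamma^{(j)}$ should carry the factor $\operatorname{sgn}\sigma_j$, which arises from the substitution $k\to k/\sigma_j$.

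\medskip
\noindent{\bf Remark.} Since $\mu$ is a Schwartz function on the imaginary axis, $\mu(\varepsilon s)$ has total variation bounded independently of $\varepsilon$ on each ray of integration. It also tends to $1$ locally uniformly. By Abel's test, it can be dropped from any convergent improper integral.

Convergence is easy to check. On nonreal rays $e^{ikx/\sigma_j}$ decays exponentially. On real rays, one integration by parts shows that $\int a(k)e^{i(ky-k^3\tau)}\ud k$ converges for real $y$ and $\tau\ne0$ if $a=\mathcal O(k)$ and $a'=\mathcal O(1)$. This covers the first integral in~\eqref{formula}, since $\hat q_0^{(j)}$ and its derivative are bounded. In the second, the bracket is a combination of the entries of $Y$ with rational coefficients. Suppose the coefficients of the $\hat q_0^{(j)}$ are $\mathcal O(1)$, which is the bound on which the proof in~\cite{DSS} relies. The row of all the coefficients, multiplied by $\cA$, is $\mathcal O(k^2)$, and $B$ has independent rows, so the coefficients of $\tilde f$ are $\mathcal O(k^2)$. For $f\in C^2[0,T]$ we have $\tilde f=(f(0)-e^{-sT}f(T))/s+\mathcal O(s^{-2})$, and the same test applies. Thus, whenever that bound is valid, \eqref{formula} holds with ordinary improper integrals.

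\medskip
The last result is a supplement, which removes the assumption of existence and shows that full rank is necessary. Call the data \emph{compatible} if $f\in C^\infty[0,T]$ and, for each $n\ge0$, $\partial_t^nf(0)$ equals $B$ applied to the interface values of $(\sigma_j^3\partial_x^3)^nq_0^{(j)}$, $j=1,2$. Any solution that is smooth up to $t=0$ has compatible data.

\begin{prop}\label{prop:exist}
Problem~\eqref{problem} has exactly one solution for all compatible data if and only if $\cA$ is full rank.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Let $\eta(s)\in\CC^6$ be analytic and $\mathcal O(|s|^{-n})$, for every $n$, on a half plane $\Re s\ge c>0$. Suppose $\ell(z)\eta^{(j)}=0$ for all growing roots, and put
\[
u^{(j)}(x,t)=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}e^{st}H_j[\eta]\ud s .
\]
On the path, $c=|\sigma_j^3\Re z^3|\le3|\sigma_j^3z^2\Re z|$, so $\sup_{x\in I_j}|x^ne^{zx}|$ grows polynomially in $s$ for each decaying root. Hence $u^{(j)}$ is smooth in $t$ with values in $S(I_j)$, and it solves the differential equation. Closing the contour to the right shows that $u^{(j)}=0$ for $t\le0$. By~\eqref{dual}, the sum of $r(z)\ell(z)/(3z^2)$ over all three roots is $\mathrm{Id}_3$. So the vector $Q_u$ of interface values of $u$ is the inverse Laplace transform of $\eta$.

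Assume $\cA$ is full rank. Extend each $q_0^{(j)}$ to a Schwartz function on $\RR$, and let $w^{(j)}$ be its evolution on the whole line under the multiplier $e^{-\omega_jt}$. By compatibility, $f-BQ_w$ vanishes to infinite order at $t=0$. Extend it smoothly past $T$ with compact support. Its Laplace transform $F$ decays faster than any power on $\Re s\ge0$. With $\eta=\cA^{-1}\binom{0}{F}$ and $c>R^3$, the function $w+u$ solves~\eqref{problem}. It is unique by Proposition~\ref{prop:formula}.

Otherwise $\cA$ has a nonzero right or left null vector $\zeta(p)$ with polynomial entries. Fix a nonzero $\psi\ge0$ in $C_c^\infty(0,T)$, with Laplace transform $\tilde\psi$. Then $e^{sT}\tilde\psi(s)$ grows exponentially as $s\to+\infty$.

If $\cA\zeta=0$, the choice $\eta=\tilde\psi\zeta$ gives a solution $u$ with zero data. Were it zero on $[0,T]$, the bound $Q_u=\mathcal O(e^{ct})$ would give $\eta=\mathcal O(e^{-sT})$ as $s\to+\infty$, which is false. So uniqueness fails.

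If $\zeta\cA=0$, some entry $\zeta_*\not\equiv0$ multiplies a row of $B$, since the rows~\eqref{rows} are independent. Prescribe $\psi$ in that condition and let all other data vanish. For a solution, \eqref{system} would give $\zeta_*e^{sT}\tilde\psi=-\zeta\cY$, whose right side is polynomially bounded. So existence fails.
\end{proof}

\section{Examples}
The first three examples are the continuity conditions considered in~\cite{DSS}. In each of them $\Delta\not\equiv0$, so compatible data determine exactly one solution, given by~\eqref{formula}. As before, $z_j=p/\sigma_j$.

\begin{description}
\item[Example 1. $\sigma_1<0<\sigma_2$:]
Let $q$ and its first three derivatives be continuous at $x=0$. Since $\sigma_1^3\ne\sigma_2^3$, the differential equation turns the last condition into $q^{(2)}(0,t)=q_0^{(2)}(0)$. Thus $C=-\mathrm{Id}_3$, $b=(1,0,0)$ and $\Delta=z_2-z_1$.

\item[Example 2. $\sigma_1,\sigma_2>0$:]
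Let $q$, $q_x$ and $q_{xx}$ be continuous. Then $C=-\mathrm{Id}_3$ and $\Delta=-(z_1^2+z_1z_2+z_2^2)$.

\item[Example 3. $\sigma_1>0>\sigma_2$:]
Let $q$ and $q_x$ be continuous. Then $\Delta=z_1-z_2$.

\item[Example 4. $\sigma_1=\sigma_2=1$:]
At $x=0$ impose
\[
q^{(1)}_x+q^{(2)}=f_1,\qquad -q^{(1)}_{xx}+q^{(2)}_x=0,\qquad q^{(1)}+q^{(2)}_{xx}=0 .
\]
This problem does not decouple, and $\Delta=1$. Take $q_0=0$ and a smooth $f_1$ equal to $0$ near $t=0$ and to $1$ near $t=T$. A solution exists by Proposition~\ref{prop:exist}, and
\[
\xi^{(1)}=\tilde f_1\,p^2r(p),\qquad \xi^{(2)}=\tilde f_1\,(1-p^3,\ p^4,\ -p^2)^\top .
\]
On the ray $k>R$ of $\partial D_2$ we have $ik=\alpha p$, and $\tilde f_1=-e^{-sT}/s+\mathcal O(|s|^{-n})$ for every $n$. The bracket in~\eqref{formula} is $\tilde f_1\big((\alpha-\alpha^2)p^5+(\alpha^2-1)p^2\big)$, so the integrand is
\[
\big(\kappa k^2+\mathcal O(k^{-1})\big)e^{ikx+ik^3(T-t)},\qquad\kappa\ne0 .
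\]
Its integrals over successive half periods do not tend to zero, and the improper integral diverges. Hence the $\mathcal O(1)$ bound used in~\cite{DSS} can fail for a full rank system. Proposition~\ref{prop:formula} needs only a polynomial bound, and it covers this case.
\end{description}

\begin{thebibliography}{9}

\bibitem{BSZ} J.~L. Bona, S.~M. Sun, and B.-Y. Zhang. A non-homogeneous boundary-value problem for the Korteweg-de Vries equation in a quarter plane. \emph{Trans. Amer. Math. Soc.}, 354:427--490, 2002.

\bibitem{DSS} B.~Deconinck, N.~E. Sheils, and D.~A. Smith. The linear KdV equation with an interface. \emph{Comm. Math. Phys.}, 347:489--509, 2016. arXiv:1508.03596.

\bibitem{Fokas} A.~S. Fokas. \emph{A Unified Approach to Boundary Value Problems}. SIAM, Philadelphia, 2008.

\bibitem{Hersh} R.~Hersh. Boundary conditions for equations of evolution. \emph{Arch. Rational Mech. Anal.}, 16:243--264, 1964.

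\bibitem{Lions} J.-L. Lions. Les semi-groupes distributions. \emph{Portugal. Math.}, 19:141--164, 1960.

\bibitem{Lyubich} Yu.~I. Lyubich. The classical and local Laplace transformation in an abstract Cauchy problem. \emph{Russian Math. Surveys}, 21(3):1--52, 1966.

\bibitem{MPS} D.~Mantzavinos, R.~Pethiyagoda, and D.~Smith. Interface problems of mixed spatial order. arXiv:2606.05593, 2026.

\bibitem{MNS} D.~Mugnolo, D.~Noja, and C.~Seifert. Airy-type evolution equations on star graphs. \emph{Anal. PDE}, 11:1625--1652, 2018. arXiv:1608.01461.

\bibitem{Smith} D.~A. Smith. The linearized Korteweg-de Vries equation on the line with metric graph defects. arXiv:2503.12639, 2025.

\end{thebibliography}

\end{document}
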